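\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\vep}{\varepsilon}
\newcommand{\E}{\mathrm E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\tG}{\tilde G}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tga}{\tilde\gamma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Fractal Laplacian eigenvectors]{Fractal Eigenvectors of the Laplacian of\\ Inhomogeneous Erd\H{o}s-R\'enyi Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
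We study the Laplacian of the random graph on $N$ vertices with edge probabilities $\vep_Nf(\frac jN,\frac kN)$, where $f$ is smooth and positive and the mean degree lies anywhere between a power of $\log N$ and order $N$. Suppose that the expected degrees vary across the graph. We show that, away from a null set of rescaled energies, every unit eigenvector $\psi$ with eigenvalue $\lambda$ in the range of these degrees satisfies
\[
\psi(j)^2\le(\log N)^C\,\frac{\vep_N}{1+(\deg(j)-\lambda)^2}\qquad\text{for all }j\,.
\]
Thus $\psi$ lives on the vertices whose degree is close to $\lambda$, and it occupies $1/\vep_N$ of them, up to logarithmic factors. For $\vep_N=N^{-\beta}$ the eigenvectors have fractal dimension $\beta$, whereas in the bulk of the homogeneous graph they have dimension $1$. No condition on the strength of the inhomogeneity is needed. We also treat Chung-Lu graphs and a model of social networks.
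\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The global spectrum of the Laplacian of a random graph is well understood. For Erd\H{o}s-R\'enyi graphs with diverging mean degree, the centered and scaled Laplacian follows the free convolution of a semicircle law and a Gaussian law \cite{BDJ,Ji}. Chakrabarty, Hazra, den Hollander and Sfragara \cite{CHHS} extended this to \emph{inhomogeneous} graphs, and left open what the Laplacian spectrum says about the graph. Their theorem concerns the Laplacian after the diagonal matrix of expected degrees has been removed. If these degrees are not all equal, then this operation is not a shift, and it changes the eigenvectors.

This paper is about the Laplacian itself. We determine where its eigenvectors live and how far they spread. They turn out to be \emph{extended but not ergodic}: each occupies a number of vertices that is the inverse of the edge density. In particular, a denser graph has more localized eigenvectors.

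The closest earlier result is due to Huang and Landon \cite{HL}. For the homogeneous graph with mean degree at least $N^\delta$, they proved that bulk eigenvectors are spread over all $N$ vertices. Extreme eigenvalues of Laplacian matrices are studied in \cite{CLO}. For \emph{adjacency} matrices, vertices of atypically large degree produce localized and semilocalized eigenvectors \cite{ADK1,ADK2,BK}. In network science, Laplacian eigenvectors have been seen to concentrate on vertices of similar degree, numerically and through formal perturbation theory \cite{MM,HN}. To our knowledge, the size of their support had not been determined.

Fractal eigenvectors were predicted for the Rosenzweig-Porter model in \cite{KKCA}, and established there in \cite{SW,Be}. In that phase each site has a diverging number of resonant partners, and the self-energy is deterministic. Here a vertex has on average a \emph{bounded}, possibly very small, number of neighbors of its own degree. The self-energy therefore stays random, as it does for L\'evy matrices \cite{BG,ALY}. Moreover, the potential is integer valued and is a function of the hopping terms. What delocalizes the eigenvectors is the logarithmic enhancement of resonances known from trees of large degree \cite{AAT,AW,Ba,AL}. The mobility edge of \cite{AL} was transferred to random regular graphs in \cite{LL}, for eigenvectors averaged over small fixed energy intervals. We need to control every eigenvector, and hence to follow the resonances down to the eigenvalue spacing, up to logarithmic factors.

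The rest of Section~\ref{sec:intro} contains the setting and Theorems~\ref{t.main}--\ref{t.mult}. Section~\ref{sec:preps} provides the lemmas, and Section~\ref{sec:proofs} combines them in an induction over spectral scales. Section~\ref{sec:appl} gives two applications. Standard tools are listed in Appendix~\ref{sec:facts}.

\subsection{Setting}

Let $f\colon[0,1]^2\to(0,\infty)$ be symmetric and of class $C^2$. Put $x_j=j/N$. The graph $\mathbb G_N$ on $\{1,\dots,N\}$ contains each edge $\{j,k\}$, independently, with probability
\[
p_{jk}=\vep f(x_j,x_k)\,,\qquad\vep=\vep_N\,.
\]
Let $A$ be its adjacency matrix, $D=\operatorname{diag}(D_j)$ its matrix of degrees, and
\[
L=D-A
\]
its Laplacian, which is $-\Delta_N$ in the notation of \cite{CHHS}. Abbreviate $d=N\vep$ and $n=1/\vep$. We assume that
\begin{equation}\label{eq.regime}
d\ge(\log N)^{C_*}\,,\qquad\max_{j,k}p_{jk}\le\tfrac12\,,
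\end{equation}
where $C_*$ is a sufficiently large absolute constant. The degree function and the graphon Laplacian are
\[
h(x)=\int_0^1f(x,y)\,dy\,,\qquad(\mathcal Lu)(x)=h(x)u(x)-\int_0^1f(x,y)u(y)\,dy\,.
\]

\begin{defn}
A number $E_*\in h([0,1])\setminus\{h(0),h(1)\}$ is \emph{regular} if $h'(x)\ne0$ whenever $h(x)=E_*$, and $E_*$ is not an eigenvalue of $\mathcal L$ on $L^2[0,1]$.
\end{defn}

By Sard's theorem, and because $\mathcal L$ has countably many eigenvalues, almost every point in the range of $h$ is regular.

\subsection{Scaling}

Our main theorem is a Lorentzian envelope for every eigenvector.

\begin{theorem}\label{t.main}
Assume \eqref{eq.regime}, and let $E_*$ be regular. There is a $\delta=\delta(f,E_*)>0$ such that, for large $N$, the following holds with probability at least $1-e^{-(\log N)^2}$. For every eigenvalue $\lambda$ of $L$ with $|\lambda/d-E_*|\le\delta$, and every corresponding unit eigenvector $\psi$,
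\begin{equation}\label{eq.main}
\psi(j)^2\le(\log N)^{C_*}\,\frac{\vep}{1+(D_j-\lambda)^2}\,,\qquad1\le j\le N\,.
\end{equation}
\end{theorem}

The envelope has total mass at most a power of $\log N$, so it determines the size of the support.

\begin{theorem}\label{t.norm}
With the same probability, the same eigenvectors satisfy
\begin{equation}\label{eq.shell}
\sum_{j\colon|D_j-\lambda|>s}\psi(j)^2\le\frac{(\log N)^{C_*}}s\,,\qquad s\ge1\,,
\end{equation}
and
\begin{equation}\label{eq.norms}
(\log N)^{-C_*}\,\vep^{\frac12-\frac1q}\le\|\psi\|_q\le(\log N)^{C_*}\,\vep^{\frac12-\frac1q}\,,\qquad1\le q\le\infty\,.
\end{equation}
\end{theorem}

\begin{remark}
(1) If $\vep=N^{-\beta}$ with $0<\beta<1$, then $\sum_j|\psi(j)|^{2q}=N^{-\beta(q-1)+o(1)}$ for every fixed $q\ge\frac12$. All these fractal dimensions equal $\beta$. If $\vep$ is constant, then the eigenvectors are localized on $(\log N)^{O(1)}$ vertices.

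\smallskip\noindent
(2) The degrees fluctuate by $\sqrt d$, and the noise in $A$ has norm of order $\sqrt d$. The window in \eqref{eq.shell} is far narrower than this, and it refers to the actual degrees.

\smallskip\noindent
(3) The powers of $\log N$ are far from optimal. We prove nothing about local eigenvalue statistics, non-regular energies, or mean degrees below \eqref{eq.regime}.
\end{remark}

\subsection{Multiplicative structure}

For connection probabilities of product form, no smoothness is needed and $\mathcal L$ plays no role. Given weights $w_1,\dots,w_N$, consider the following condition on an energy $E$, with fixed $c,C>0$:
\begin{equation}\label{eq.count}
\#\{j\colon|w_j-E|\le\sqrt d\}\ge cn\sqrt d\,,\qquad
\#\{j\colon|w_j-E|\le s\}\le Cns\quad\forall\,s\ge\sqrt d\,.
\end{equation}

\begin{theorem}\label{t.mult}
Let $p_{jk}=w_jw_k/\sum_lw_l$ with $cd\le w_j\le Cd$, and assume \eqref{eq.regime}. For large $N$, with probability at least $1-e^{-(\log N)^2}$, the bounds \eqref{eq.main}--\eqref{eq.norms} hold for every unit eigenvector whose eigenvalue satisfies \eqref{eq.count}.
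\end{theorem}

\section{Preparatory approximations}\label{sec:preps}

We treat both settings together. Define $p_{jj}$ by the same formula as $p_{jk}$, and put $w_j=\sum_kp_{jk}$. Then $c\vep\le p_{jk}\le C\vep$. Fix a deterministic $E$ satisfying \eqref{eq.count}.

In the setting of Theorem~\ref{t.main} we have $w_j=d\,h(x_j)+O(1)$. Choose $\delta_0>0$ so that $\{|h-E_*|\le2\delta_0\}$ is a finite union of intervals in $(0,1)$ on which $|h'|\ge c$. Then \eqref{eq.count} holds whenever $|E/d-E_*|\le\delta_0$.

Constants $c,C$ may depend on the model, but not on $N$ or $E$, and $N$ is always large. Put
\[
\ell=(\log N)^3\,,\qquad K=\ell^{26}\,,\qquad B=\ell^{100}\,,\qquad\tau=B^{-100}\,,
\]
and take $C_*$ so large that $d\ge\tau^{-12}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-c\ell}$.

All statements in this section concern the subgraph induced on the complement of a deterministic set $T$ of $O(\log N)$ vertices, uniformly in $T$. The symbols $A,D,L$ refer to this subgraph, and $\bar A=(p_{jk})_{j,k\notin T}$. For $z=E+\ii\eta$ write
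\[
G=(L-z)^{-1}\,,\qquad y_j=\Im G_{jj}\,,\qquad\gamma_j=\frac{G_{jj}}{1+G_{jj}}\,.
\]
Note that $\gamma_j$ is the $(j,j)$ entry of the resolvent of $L+e_je_j^{\mathsf T}$, and that $1-\gamma_j=1/(1+G_{jj})$. Finally, put
\[
z_0=E+\ii K\,,\qquad G_0=(L-z_0)^{-1}\,,\qquad R_j=\frac1{D_j-z_0}\,,\qquad\Lambda_j=|R_j|\le\frac1K\,,
\]
and let $R,\Lambda$ be the corresponding diagonal matrices.

\subsection{Degrees}

Let $J=\{j\colon|w_j-E|\le\ell\sqrt d\}$.

\begin{lemma}\label{l.deg}
W.o.p., for all $j$,
\begin{equation}\label{eq.deg}
|D_j-w_j|\le\tfrac12\ell\sqrt d\,,\qquad\sum_k\Lambda_k\le\ell^2n\,,\qquad\sum_{k\sim j}\Lambda_k\le\ell^3\,.
\end{equation}
Furthermore, let $I$ be a deterministic set of order $n\sqrt d$ vertices on which $|w_j-E|\le C\sqrt d$. Then w.o.p.\ at least $cnK$ vertices of $I$ satisfy $|D_j-E|\le K$.
\end{lemma}

\begin{proof}
The first bound is Bernstein's inequality. It gives $\Lambda_j\le2/|w_j-E|$ outside $J$, and these terms sum to at most $Cn\log N$ by \eqref{eq.count}. Next, $|J|\le Cn\ell\sqrt d\le N/2$. Given the edges inside $J$, the degrees in $J$ are independent. By Fact~\ref{f.llt} each takes any given value with probability at most $C/\sqrt d$, so $\Lambda_j$ has conditional mean at most $Cd^{-1/2}\log N$. Bernstein's inequality gives the second bound.

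For the third bound, condition on the graph without $j$, and apply the second bound to it. Adding $j$ changes each $\Lambda_k$ by at most a factor $2$, so Bernstein's inequality applies again.

For the last claim, condition on the edges inside $I$. W.o.p.\ each vertex has $O(\sqrt d)$ of these. By Fact~\ref{f.llt}, the events $|D_j-E|\le K$, $j\in I$, then have conditional probability at least $cK/\sqrt d$. They are conditionally independent, and the claim follows.
\end{proof}

\subsection{Centering}

The centered adjacency matrix is small once it is weighted by $\Lambda$. Since $\Lambda$ depends on $A$, we decouple the two, using an argument familiar from the study of random submatrices \cite{Tr1}.

\begin{lemma}\label{l.center}
W.o.p., $\|\Lambda^{1/2}(A-\bar A)\Lambda^{1/2}\|\le C\ell^2K^{-1/2}$.
\end{lemma}

\begin{proof}
The diagonal of $\bar A$ contributes at most $1/K$, so consider $W=A-\E A$. Define
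\[
(\bar\Lambda_j,\Lambda^*_j)=
\begin{cases}
(\ell/\sqrt d,\ \Lambda_j)\,,&j\in J\,,\\
(2/|w_j-E|,\ 2/|w_j-E|)\,,&j\notin J\,.
\end{cases}
\]
Both weights are at most $1/K$, the weight $\bar\Lambda$ is deterministic, and $\sum_j\bar\Lambda_j\le C\ell^2n$. By \eqref{eq.deg} and Bernstein's inequality, w.o.p.\ $\Lambda\le\Lambda^*$ and
\begin{equation}\label{eq.col}
\max_j\sum_k(\Lambda^*_k+\bar\Lambda_k)W_{jk}^2\le C\ell^3\,.
\end{equation}
The matrix $\bar\Lambda^{1/2}W\bar\Lambda^{1/2}$ is a sum of independent centered terms of norm at most $1/K$, with variance parameter at most $C\ell^2/K$. By Fact~\ref{f.conc}, w.o.p.
\begin{equation}\label{eq.bern}
\|\bar\Lambda^{1/2}W\bar\Lambda^{1/2}\|^2\le C\ell^3/K\,.
\end{equation}

Color the vertices with three colors so that class $3$ has at least $N/6$ elements, and let $P_1,P_2$ be the projections on classes $1,2$. Condition on all edges except those joining class $3$ to the other classes. This fixes $P_1WP_2$. The weights $\Lambda_j^*$ in classes $1$ and $2$ are now independent, and have means at most $\bar\Lambda_j$ by Fact~\ref{f.llt}. Let $M$ be a matrix whose non-zero columns lie in one of these two classes, and which is conditionally independent of the weights in that class. The matrix Chernoff bound gives, w.o.p.,
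\[
\|M(\Lambda^*)^{1/2}\|^2\le6\|M\bar\Lambda^{1/2}\|^2+\frac\ell K\max_j\|Me_j\|^2\,.
\]
Apply this first to $M=(\Lambda^*)^{1/2}P_1WP_2$ and then to $M=\bar\Lambda^{1/2}P_2WP_1$. With \eqref{eq.col} and \eqref{eq.bern} we get, w.o.p.,
\begin{equation}\label{eq.color}
\|P_1\Lambda^{1/2}W\Lambda^{1/2}P_2\|^2\le C\ell^4/K\,.
\end{equation}

Since $W$ has zero diagonal, it is $9$ times the average of $P_1WP_2$ over all colorings. By Markov's inequality, w.o.p.\ \eqref{eq.color} fails for at most a fraction $N^{-2}$ of all colorings. For those we bound the norm by $N$.
\end{proof}

\subsection{The mean}

The weighted mean $\Lambda^{1/2}\bar A\Lambda^{1/2}$ is not small. We handle it with a discrete version of the limiting absorption argument for the Friedrichs model \cite{Fa}. This is the only lemma in which the two settings differ.

\begin{lemma}\label{l.mean}
In the setting of Theorem~\ref{t.main}, suppose that $|E/d-E_*|\le\delta$ with $\delta$ small enough. In both settings, w.o.p.,
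\begin{equation}\label{eq.weighted}
\|\Lambda^{-1/2}G_0\Lambda^{-1/2}\|\le\ell^{11}\,.
\end{equation}
\end{lemma}

\begin{proof}
The diagonal matrix $U=\Lambda(D-z_0)$ is unitary, and $\Lambda^{-1/2}G_0\Lambda^{-1/2}$ is the inverse of $U-\Lambda^{1/2}A\Lambda^{1/2}$. Since $\ell^2K^{-1/2}=\ell^{-11}$, Lemma~\ref{l.center} reduces the claim to
\begin{equation}\label{eq.meaninv}
\|(U-\Lambda^{1/2}\bar A\Lambda^{1/2})^{-1}\|\le C\ell^{10}\,.
\end{equation}
Note that $\Im R_j>0$ for all $j$, and that $\Im R_j\ge1/(2K)$ when $|D_j-E|\le K$.

In the multiplicative setting, $\bar A=qq^{\mathsf T}$ with $q_j^2$ of order $\vep$. Lemma~\ref{l.deg} gives $\|\Lambda^{1/2}q\|^2\le C\ell^2$ and $|1-q^{\mathsf T}Rq|\ge\Im q^{\mathsf T}Rq\ge c$. So \eqref{eq.meaninv} follows from the Sherman-Morrison formula.

In the smooth setting, define an operator on complex functions $v\in C^1[0,1]$ by
\[
(\mathcal Kv)(x)=\vep\sum_jf(x,x_j)R_jv(x_j)\,.
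\]
Work on the event of Lemma~\ref{l.deg}, applied to the sets $I=\{j\colon|x_j-x|\le d^{-1/2}\}$ for the finitely many $x$ with $h(x)=E/d$. We claim that, for small $\delta$ and large $N$,
\begin{equation}\label{eq.lap}
\|v\|_{C^1}\le\ell^8\|v-\mathcal Kv\|_{C^1}\qquad\forall\,v\,.
\end{equation}

If not, then there is a sequence with $N\to\infty$, $E/d\to E_*$, $\|v\|_{C^1}=1$ and $\|v-\mathcal Kv\|_{C^1}\le\ell^{-8}$. The number $\vep\sum_j\overline{R_jv(x_j)}\,(\mathcal Kv)(x_j)$ is real, because $f$ is real and symmetric. Hence
\[
\vep\sum_j(\Im R_j)|v(x_j)|^2\le\ell^{-8}\,\vep\sum_j\Lambda_j\le\ell^{-6}\,.
\]
Each set $I$ therefore contains a $j$ with $|v(x_j)|\le C\ell^{-3}$. Since $v$ is $1$-Lipschitz, the choice of $\delta_0$ gives
\[
|v(x)|\le C\ell^{-3}+C|h(x)-E/d|\,,\qquad x\in[0,1]\,.
\]
Treating $j\in J$ and $j\notin J$ separately, we obtain
\[
\vep\Lambda_j|v(x_j)|\le C\ell^{-3}\vep\Lambda_j+C/N\,.
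\]
The first terms on the right sum to $o(1)$. Thus $\mathcal Kv$ is bounded in $C^2$, and along a subsequence $v$ converges in $C^1$ to some $v_\infty\ne0$ with $|v_\infty|\le C|h-E_*|$.

For fixed $s>0$, the indices with $|h(x_j)-E_*|\le s$ contribute $O(s)+o(1)$ to $\mathcal Kv$. For the other indices, $dR_j=(h(x_j)-E_*)^{-1}+o(1)$ uniformly. So the bounded non-zero function $u=v_\infty/(h-E_*)$ satisfies $v_\infty=\int f(\cdot,y)u(y)\,dy$. This says that $\mathcal Lu=E_*u$, contradicting regularity. We have proved \eqref{eq.lap}.

Now suppose that $(U-\Lambda^{1/2}\bar A\Lambda^{1/2})u=\chi$, and put $v(x)=\vep\sum_jf(x,x_j)\Lambda_j^{1/2}u_j$. Then
\[
u_j=U_{jj}^{-1}\bigl(\chi_j+\Lambda_j^{1/2}v(x_j)\bigr)\,,\qquad
v-\mathcal Kv=\vep\sum_jf(\cdot,x_j)\Lambda_j^{1/2}U_{jj}^{-1}\chi_j\,.
\]
By \eqref{eq.lap} and Cauchy-Schwarz, $\|u\|\le(1+C\ell^8\vep\sum_j\Lambda_j)\|\chi\|$. This is \eqref{eq.meaninv}.
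\end{proof}

\subsection{A priori bounds}

Let $\eta_t=2^{-t}K$, with $0\le t\le C\log N$. At $z=E+\ii\eta_t$ define
\[
\omega_j=\ell^{12}\Bigl(\Lambda_j+\max_{0\le s\le t}y_j(E+\ii\eta_s)^{1/2}\Bigr)\,,
\]
so that $y_j\le\omega_j^2$. Let $\Omega$ be the event that, for all $j\ne k$,
\begin{equation}\label{eq.Omega}
|G_{jk}|\le\omega_j\omega_k\,,\qquad|G_{jj}|\le\omega_j\le B\,,\qquad|\gamma_j|\le B\,,\qquad\sum_l\omega_l\le Bn\,.
\end{equation}

\begin{lemma}\label{l.apriori}
Suppose that \eqref{eq.deg} and \eqref{eq.weighted} hold, and that
\begin{equation}\label{eq.diag}
\max_j\,(|G_{jj}|\vee|\gamma_j|)\le\ell^3
\end{equation}
at $E+\ii\eta_s$ for all $0\le s<t$. Then $\Omega$ holds at $E+\ii\eta_t$.
\end{lemma}

\begin{proof}
By Fact~\ref{f.res}, \eqref{eq.diag} holds with $2\ell^3$ for all $\eta\in[\eta_t,K]$. (For $t=0$ this is trivial.) This bounds $\gamma_j$ and $\omega_j$. The identity $G_0=R+RAR+RAG_0AR$, together with \eqref{eq.deg} and \eqref{eq.weighted}, gives
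\begin{equation}\label{eq.G0}
|(G_0-R)_{jk}|\le2\ell^{14}\Lambda_j\Lambda_k\qquad\forall\,j,k\,.
\end{equation}
Integrating $|\partial_\eta G_{jk}|\le\sqrt{y_jy_k}/\eta$ from $\eta_t$ to $K$ now yields the bounds on $G_{jk}$ and $G_{jj}$.

For the last bound, fix $\eta\in[\eta_t,K]$ and put $Q=\sum_jy_j/\Lambda_j=\eta\|\Lambda^{-1/2}G\|_{\rm HS}^2$. By \eqref{eq.weighted},
\[
\|\Lambda^{-1/2}G_0\|_{\rm HS}^2\le\ell^{24}n\,,\qquad\|\Lambda^{-1/2}G_0\|^2\le\ell^{22}/K\,.
\]
With $r=4K\ell^{22}$, the identity $G=G_0+(z-z_0)G_0G$ therefore gives
\[
Q\le2K\ell^{24}n+\frac r2\sum_jy_j\,.
\]
At most $r\ell^2n$ vertices have $\Lambda_j\ge1/r$, so $\sum_jy_j\le2r\ell^5n+Q/r$. Hence $Q\le\ell^{102}n$, and $\sum_j\sqrt{y_j}\le(Q\sum_j\Lambda_j)^{1/2}\le\ell^{52}n$. Summing over the $O(\log N)$ scales completes the proof.
\end{proof}

\subsection{Decoupling a vertex}

Fix a vertex $i$, with neighbor set $S$. A tilde marks objects that belong to the graph without $i$, and $\E_i$ is the conditional expectation given that graph. We have
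\[
L=(\tilde L\oplus0)+\sum_{l\in S}(e_i-e_l)(e_i-e_l)^{\mathsf T}\,,
\]
so the resolvent identity gives
\begin{equation}\label{eq.cavity}
Ge_k=\tG e_k+\sum_{l\in S}\tG_{lk}\,G(e_i-e_l)\,,\qquad k\ne i\,.
\end{equation}
For $k\in S$ put $v_k=G_{ik}/G_{ii}$ and $u_k=1-v_k$. Define the \emph{self-energy} $\Sigma=\sum_{k\in S}v_k$. The $i$-th coordinate of \eqref{eq.cavity} and the $(i,i)$ entry of $(L-z)G=1$ give
\begin{equation}\label{eq.self}
v_k=\sum_{l\in S}\tG_{kl}u_l\,,\qquad G_{ii}=\frac1{D_i-z-\Sigma}\,,\qquad\gamma_i=\frac1{D_i+1-z-\Sigma}\,.
\end{equation}
Since $\Sigma=u^*v+\|v\|^2$, we also have $\Im\Sigma=u^*(\Im\tG)u$, where $u$ is extended by zero outside $S$.

In this subsection and the next, we condition on the graph without $i$ and assume that it satisfies $\tilde\Omega$. Split its vertices into a \emph{near} set $\cN=\{j\colon\tom_j>\tau\}$ and a \emph{far} set $\cF=\{j\colon\tom_j\le\tau\}$. Then $|\cN|\le Bn/\tau$. Put
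\[
\theta=\E_i\sum_{k,l\in S\cap\cF}\tG_{kl}\,.
\]
Then $\Im\theta\ge0$ and $|\theta|\le CB^2$. Call $j\in S\cap\cN$ \emph{entangled} if
\[
\Bigl|\sum_{k\in\cF}p_{ik}\tG_{jk}\Bigr|>\tau^2\qquad\text{or}\qquad|\tG_{jk}|>\tau^4\ \text{ for some }k\in S\cap\cN\setminus\{j\}\,.
\]
Whether this happens depends on $S$ only through $S\cap\cN$.

\begin{lemma}\label{l.random}
With overwhelming conditional probability,
\begin{gather}
\sum_{k\in S\cap\cN}\tom_k\le\tfrac12B^2\,,\qquad\sum_{k\in S\cap\cF}\tom_k\le\tfrac12B^2\,,\label{eq.E1}\\
\Bigl|\sum_{k\in\cF}(\mathbf 1_{k\in S}-p_{ik})\tG_{jk}\Bigr|\le B\sqrt\tau\,\tom_j\quad\forall\,j\in\cN\,,\qquad
\Bigl|\sum_{k,l\in S\cap\cF}\tG_{kl}-\theta\Bigr|\le B^4\sqrt\tau\,.\label{eq.E2}
\end{gather}
If $n\eta\ge\tau^{-12}$, then w.o.p.\ at most $3\ell$ neighbors are entangled, and with probability at least $1-\tau^2$ none is.
\end{lemma}

\begin{proof}
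We have $\sum_kp_{ik}\tom_k\le CB$ and $\sum_{k\in\cF}p_{ik}\tom_k^2\le CB\tau$. Bernstein's inequality gives \eqref{eq.E1} and the first part of \eqref{eq.E2}. For the second part, reveal $S\cap\cF$ one vertex at a time. The martingale increments are $(\mathbf 1_{k\in S}-p_{ik})c_k$, with $c_k$ predictable, and $|c_k|\le3B^2\tom_k$ until the second bound in \eqref{eq.E1} is violated. Stop at that time and apply Freedman's inequality.

Let $p=(p_{ik}\mathbf 1_{k\in\cF})_k$. By the Ward identity, $\|\tG p\|^2\le CB^2/\eta$ and $\|\tG e_j\|^2\le B^2/\eta$. So the vertices with $|(\tG p)_j|>\tau^2$ have total $p_{i\cdot}$-mass at most $CB^2\tau^8$. Call $j\ne k$ \emph{partners} if $|\tG_{jk}|>\tau^4$. The partners of any one vertex have mass at most $CB^2\tau^4$. Since $\cN$ has mass at most $CB/\tau$, the expected number of entangled neighbors is at most $\tau^2$.

W.o.p.\ at most $\ell$ neighbors have $|(\tG p)_j|>\tau^2$. Now reveal $S\cap\cN$ in increasing order, stopping if more than $B^2/\tau$ neighbors appear, which \eqref{eq.E1} excludes. The conditional probabilities of finding a neighbor that is a partner of an earlier neighbor sum to at most $CB^4\tau^3\le1$. So w.o.p.\ there are at most $\ell$ such neighbors. The same holds for the decreasing order, and these three cases cover all entangled neighbors.
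\end{proof}

\begin{lemma}\label{l.self}
Assume \eqref{eq.E1}--\eqref{eq.E2}, and let $S'$ be the set of near neighbors that are not entangled.
\begin{itemize}
\item[(a)] If $\Omega$ holds and $|G_{ii}|\ge\frac12$, then $\Im\Sigma\ge\frac12\sum_{j\in S'}\Im\tga_j-\tau^{1/3}$.
\item[(b)] If $S'=S\cap\cN$, then $|\Sigma-\theta-\sum_{j\in S'}\tga_j|\le\tau^{1/3}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_*=1\vee\|u\|_\infty$. By \eqref{eq.self} and \eqref{eq.E1},
\begin{equation}\label{eq.v}
|v_k|\le2B^2u_*\tom_k\,,\qquad|S\cap\cN|\le B^2/\tau\,.
\end{equation}
For $j\in S'$, \eqref{eq.E2} and $\tom_j>\tau$ give
\begin{equation}\label{eq.farsum}
\Bigl|\sum_{k\in S\cap\cF}\tG_{jk}\Bigr|\le(B\sqrt\tau+\tau)\tom_j\,.
\end{equation}
Put $\rho_j=\sum_{k\in S\setminus\{j\}}\tG_{jk}u_k$, and write $u_k=1-v_k$ in the far terms. Then
\begin{equation}\label{eq.rho}
|\rho_j|\le(B\sqrt\tau+\tau)\tom_j+2B^4\tau u_*\tom_j+B^2\tau^3u_*\le2B\sqrt\tau\,u_*\tom_j\,.
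\end{equation}
The same bound holds for $\rho_j'=\sum_{k\in S\setminus\{j\}}(\Im\tG_{jk})u_k$. Also, \eqref{eq.self} gives
\begin{equation}\label{eq.u}
u_j=(1-\tga_j)(1-\rho_j)\,,\qquad j\in S'\,.
\end{equation}

(a) Here $u_*\le3B^2$ by $\Omega$. Let $x$ be the restriction of $u$ to $S'$, and let $H=\Im\tG$, which is positive semidefinite. Then
\[
\Im\Sigma=u^*Hu\ge2\Re(x^*Hu)-x^*Hx\ge\sum_{j\in S'}\tilde y_j|u_j|^2-2u_*\sum_{j\in S'}|\rho_j'|-u_*^2B^4\tau^2\,.
\]
The last two terms are $O(B^7\sqrt\tau)$. By \eqref{eq.u}, $\tilde y_j|u_j|^2=|1-\rho_j|^2\Im\tga_j\ge\frac12\Im\tga_j$.

(b) Far neighbors satisfy $|u_k|\le1+2B^2\tau u_*$, and near neighbors satisfy $|u_j|\le(1+B)(1+2B^2\sqrt\tau\,u_*)$. Hence $u_*\le3B$. For near neighbors $v_j=\tga_j+(1-\tga_j)\rho_j$, and the errors sum to $O(B^5\sqrt\tau)$. For the far neighbors,
\[
\sum_{k\in S\cap\cF}v_k=\sum_{k,l\in S\cap\cF}\tG_{kl}-\sum_{l\in S\cap\cF}v_l\sum_{k\in S\cap\cF}\tG_{kl}+\sum_{j\in S'}u_j\sum_{k\in S\cap\cF}\tG_{jk}\,.
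\]
The first term is $\theta+O(B^4\sqrt\tau)$ by \eqref{eq.E2}, the second is $O(B^7\tau)$ by \eqref{eq.v}, and the third is $O(B^4\sqrt\tau)$ by \eqref{eq.farsum}.
\end{proof}

\subsection{Averaging over the degree}

The self-energy fluctuates because of the near neighbors, while the degree fluctuates mainly because of the far ones. So the two are almost independent. Let $(\nu_j)_{j\in\cN}$ be independent Poisson variables with means $p_{ij}$, and put
\[
\Xi=z-1+\theta+\sum_{j\in\cN}\nu_j\tga_j\,.
\]

\begin{defn}
A \emph{test function} is a $B$-Lipschitz function $\phi$ from the closed upper half-plane to $[0,B]$. A measurable $\Psi$ with values in $[0,B]$ is a \emph{minorant} of $\phi$ if
\[
\sum_{k\in\mathbb Z\colon B^{-1}\le|k-\zeta|\le B^4}\phi\Bigl(\frac1{k-\zeta}\Bigr)\ge\Psi(\zeta)\qquad\text{whenever }0\le\Im\zeta\le B^3\,.
\]
\end{defn}

\begin{lemma}\label{l.step}
Suppose that $n\eta\ge\tau^{-12}$ and $|w_i-E|\le\sqrt d$. On $\tilde\Omega$, uniformly in $\phi$ and $\Psi$,
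\[
\E_i\,\phi(\gamma_i)\ge\frac c{\sqrt d}\bigl(\E_i\Psi(\Xi)-o(1)\bigr)\,.
\]
\end{lemma}

\begin{proof}
With probability at least $1-2\tau^2$, the set $S\cap\cN$ has no entangled element and satisfies the first bound in \eqref{eq.E1}. Condition on such a set, and put $\zeta=z-1+\theta+\sum_{j\in S\cap\cN}\tga_j$. Since $|\tga_j|\le(1+B)\tom_j$, we have $|\zeta-E|\le B^3$.

The conditional mean of $D_i$ is $w_i+O(B^2/\tau)$, and its conditional variance is of order $d$. By Fact~\ref{f.llt}, each integer $k$ with $|k-\zeta|\le B^4$ is the value of $D_i$ with probability at least $c/\sqrt d$. The remaining bounds in \eqref{eq.E1}--\eqref{eq.E2} depend only on $S\cap\cF$. They fail with probability $e^{-c\ell}$, which stays negligible after conditioning on $D_i=k$.

When these bounds hold, $D_i=k$ and $|k-\zeta|\ge1/B$, Lemma~\ref{l.self}(b) and \eqref{eq.self} give
\[
\bigl|\phi(\gamma_i)-\phi\bigl(1/(k-\zeta)\bigr)\bigr|\le2B^3\tau^{1/3}\,.
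\]
Summing over $k$, we bound the conditional expectation of $\phi(\gamma_i)$ from below by $cd^{-1/2}(\Psi(\zeta)-o(1))$. Finally, replacing the indicators $\mathbf 1_{j\in S}$ by the $\nu_j$ costs at most $\sum_{j\in\cN}p_{ij}^2\le CB/(\tau n)\le\tau^2$ in total variation, and $\Psi\le B$.
\end{proof}

\subsection{Excluding an interval}

For a test function $\phi$ write
\[
\langle\phi\rangle=\frac1n\sum_j\phi(\gamma_j)\,,\qquad\langle\phi\rangle_\sim=\frac1n\sum_{j\ne i}\phi(\tga_j)\,.
\]
We show that $\langle\phi\rangle$ avoids any interval on which the cavity step would increase it substantially. The argument is related to Stein's method for concentration \cite{Ch}.

\begin{lemma}\label{l.drift}
There is a constant $C_0\ge1$ with the following property. Let $n\eta\ge\tau^{-12}$, and let $0\le a<b$, where $b$, and $a$ unless it is zero, are bounded away from $0$. Let $\Psi$ be a minorant of $\phi$. Suppose that $\Omega$ holds w.o.p., and that for each $i$ with $|w_i-E|\le\sqrt d$, w.o.p.\ $\tilde\Omega$ holds and
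\begin{equation}\label{eq.hyp}
\langle\phi\rangle_\sim\in[a/4,2b]\quad\Longrightarrow\quad\E_i\Psi(\Xi)\ge C_0b\,.
\end{equation}
Then w.o.p.\ $\langle\phi\rangle\notin[a,b]$. More precisely, if the hypotheses fail with probability at most $\pi$, then the conclusion fails with probability at most $N^C(\pi+e^{-c\ell})$.
\end{lemma}

\begin{proof}
On $\Omega\cap\tilde\Omega$ and \eqref{eq.E1}, the identity \eqref{eq.cavity} and the Ward identity give
\[
\sum_{j\ne i}|G_{jj}-\tG_{jj}|\le\sum_{l\in S}\|\tG e_l\|\,\|G(e_i-e_l)\|\le\frac{2B^3}\eta\,.
\]
Since $\gamma_j-\tga_j=(G_{jj}-\tG_{jj})(1-\gamma_j)(1-\tga_j)$, it follows that
\[
|\langle\phi\rangle-\langle\phi\rangle_\sim|\le CB^6/(n\eta)\le\tau\,.
\]
Let $F(x)=\exp(-\operatorname{dist}(x,[a,b])/\tau)$. Then $F(\langle\phi\rangle)$ and $F(\langle\phi\rangle_\sim)$ are within a factor $e$ of each other. Put
\[
Z=\E\bigl[F(\langle\phi\rangle)\,;\,\langle\phi\rangle\in[a/2,3b/2]\bigr]\,.
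\]
We neglect terms bounded by $N^C(\pi+e^{-c\ell})$. Since $F\le e^{-c/\tau}$ on $[0,\infty)\setminus[a/2,3b/2]$, we have $\E[\langle\phi\rangle F(\langle\phi\rangle)]\le\frac32bZ$. On the other hand, Lemma~\ref{l.step}, \eqref{eq.hyp} and \eqref{eq.count} give
\[
\E[\langle\phi\rangle F(\langle\phi\rangle)]\ge\frac1{en}\sum_{i\colon|w_i-E|\le\sqrt d}\E\bigl[F(\langle\phi\rangle_\sim)\,\E_i\phi(\gamma_i)\bigr]\ge cC_0bZ\,.
\]
If $cC_0\ge3$, then $Z$ is negligible. Since $Z\ge P(\langle\phi\rangle\in[a,b])$, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{t.main}--\ref{t.mult}}\label{sec:proofs}

For $1\le\mu\le\ell^4$ and $\xi\in\mathbb N$, define
\[
\phi_\mu(g)=1-e^{-\mu\Im g}\,,\qquad\chi_\xi(g)=1-\cos(2\pi\xi\Re g)\,,\qquad\varphi=\int_1^M\phi_\mu\,\mu^{-3/2}\,d\mu\,,
\]
where the constant $M\ge4$ will be chosen in Step 4. Note that $\phi_\mu\le\mu\phi_1$ and $\phi_1\le\varphi\le2\sqrt M\phi_1$. Let $t_*$ be the largest $t$ with $n\eta_t\ge\tau^{-12}$, and put $t_*=0$ if there is no such $t$. Then $t_*\le C\log N$ and $\eta_{t_*}\le2\tau^{-12}/n$.

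\begin{prop}\label{p.ind}
There is a constant $m_0>0$ such that, for all $0\le t\le t_*$ and $|T|\le4(t_*-t)+1$, w.o.p.\ \eqref{eq.diag} and $\langle\varphi\rangle>m_0$ hold at $E+\ii\eta_s$ for all $s\le t$.
\end{prop}

\begin{proof}
We use induction on $t$. The proof has six steps.

\medskip\noindent
{\bf 1.\ The initial scale.}
At $\eta=K$ the bound \eqref{eq.diag} is trivial. If $|D_j-E|\le K$, then \eqref{eq.G0} gives $\gamma_j=(1+o(1))R_j$, and so $\Im\gamma_j\ge1/(3K)$. By Lemma~\ref{l.deg} there are w.o.p.\ at least $cnK$ such vertices. Hence $\langle\varphi\rangle\ge\langle\phi_1\rangle>c_0$, with $c_0>0$ independent of $M$. We will take $m_0\le c_0$.

Now let $1\le t\le t_*$ and $z=E+\ii\eta_t$. By the induction hypothesis and Lemma~\ref{l.apriori}, $\Omega$ holds w.o.p.\ for all $|T|\le4(t_*-t)+5$. Each of Steps 3--6 uses the earlier conclusions for graphs with one more vertex removed, and so lowers the permitted size of $T$ by one. Each also changes the failure probability from $\pi$ to at most $N^C(\pi+e^{-c\ell})$. There are $O(\log N)$ steps in total and $\ell=(\log N)^3$, so all probabilities remain overwhelming.

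\medskip\noindent
{\bf 2.\ Minorants and splitting.}
Write $\zeta=X+\ii Y$, so that $\Im\frac1{k-\zeta}=Y/((k-X)^2+Y^2)$. Define
\[
\Psi_\mu(\zeta)=\tfrac1{12}\,\#\bigl\{k\in\mathbb Z\colon|k-X|<\sqrt{\mu(Y\wedge1)}\bigr\}\,\mathbf 1_{Y\ge1/B}\,.
\]
This is a minorant of $\phi_\mu$. Indeed, if $Y\le1$, then each $k$ counted by $\Psi_\mu$ contributes at least $\frac14$. If $Y\ge1$, then there are at least $\sqrt\mu\,Y$ integers with $|k-X|\le\sqrt\mu\,Y$, and each contributes at least $1/(4Y)$. Their total is at least $\sqrt\mu/4\ge\Psi_\mu(\zeta)$.

Choose $\kappa\in(0,1]$ with $p_{ij}\ge3\kappa/n$ for all $i,j$. Splitting the Poisson variables, write
\[
\Xi=\Xi_0+\Xi_1+\Xi_2+\Xi_3\,.
\]
The four terms are independent and $\Im\Xi_0\ge0$. Each of $\Xi_1,\Xi_2,\Xi_3$ is a sum of the $\tga_j$, $j\in\cN$, with independent Poisson$(\kappa/n)$ multiplicities. Far vertices have $|\tga_j|\le2\tom_j$ and $\Im\tga_j\le4\tom_j^2$, and $\sum_{j\in\cF}\tom_j^2\le B\tau n$. So they contribute $o(1)$ to $\langle\phi_\mu\rangle_\sim$, and to $\langle\chi_\xi\rangle_\sim$ for $\xi\le\log N$. With $Y_1=\Im\Xi_1$, we obtain
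\begin{equation}\label{eq.transforms}
\E_i\,e^{-\mu Y_1}=e^{-\kappa\langle\phi_\mu\rangle_\sim+o(1)}\,,\qquad
\bigl|\E_i\,e^{2\pi\ii\xi\Re\Xi_2}\bigr|=e^{-\kappa\langle\chi_\xi\rangle_\sim+o(1)}\,.
\end{equation}

\medskip\noindent
{\bf 3.\ Smoothing of the lattice.}
For $\xi\le\log N$, the constant $\xi$ is a minorant of $\chi_\xi+4\xi\phi_1$. For $Y\ge1$ this follows from Step 2. For $Y\le1$ there are at least $2\xi$ integers with $2\xi\le k-X\le4\xi$. For each of them $\Re\frac1{k-\zeta}\in[\frac1{5\xi},\frac1{2\xi}]$, where $\chi_\xi\ge\frac12$. Lemma~\ref{l.drift} with $a=0$ shows that, w.o.p.,
\begin{equation}\label{eq.fourier}
\langle\chi_\xi\rangle+4\xi\langle\phi_1\rangle>\xi/C_0\,,\qquad1\le\xi\le\log N\,.
\end{equation}

\medskip\noindent
{\bf 4.\ The logarithmic gain.}
Put $m_0=\min\{c_0,\,1/(16C_0),\,1/(2M)\}$. We verify \eqref{eq.hyp} for $\varphi$, with $[a,b]=[m_0/2,m_0]$ and the minorant $\Psi=\int_1^M\Psi_\mu\,\mu^{-3/2}d\mu$. So assume that $\langle\varphi\rangle_\sim\in[m_0/8,2m_0]$.

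Then $\langle\phi_1\rangle_\sim\le1/(8C_0)$, and \eqref{eq.fourier} for the graph without $i$ gives $\langle\chi_\xi\rangle_\sim\ge\xi/(2C_0)$. By \eqref{eq.transforms}, Fact~\ref{f.smooth} applies to $\Re\Xi_2$ with $c_1=\kappa/(3C_0)$. The resulting constant $c_2$ does not depend on $M$. Take $r_0=\kappa m_0/200$, condition on $\Xi_0$ and $\Xi_1$, and use $\Im\Xi\ge Y_1$. This gives
\begin{equation}\label{eq.gain1}
\E_i\Psi_\mu(\Xi)\ge\frac{c_2}{12}\sqrt\mu\,\Bigl(\E_i\sqrt{Y_1\wedge1}-r_0\Bigr)\,,\qquad1\le\mu\le M\,.
\end{equation}
Next, $\int_1^\infty(1-e^{-\mu y})\mu^{-3/2}d\mu\le4\sqrt{y\wedge1}$ for $y\ge0$. Moreover, $\langle\phi_\mu\rangle_\sim\le2Mm_0\le1$ for $\mu\le M$. Hence \eqref{eq.transforms} gives
\begin{equation}\label{eq.gain2}
\E_i\sqrt{Y_1\wedge1}\ge\frac14\int_1^M\frac\kappa2\langle\phi_\mu\rangle_\sim\,\mu^{-3/2}\,d\mu-o(1)\ge\frac{\kappa m_0}{64}-o(1)\,.
\end{equation}
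Combining \eqref{eq.gain1} and \eqref{eq.gain2}, we find that
\[
\E_i\Psi(\Xi)\ge\frac{c_2\kappa m_0}{1200}\int_1^M\frac{d\mu}\mu=\frac{c_2\kappa\log M}{1200}\,m_0\,.
\]
Choose $M$ so that $c_2\kappa\log M\ge1200\,C_0$. This is possible however small $\kappa$ is.

By Lemma~\ref{l.drift}, w.o.p.\ $\langle\varphi\rangle\notin[m_0/2,m_0]$. Now $\varphi(g)$ is a concave increasing function of $\Im g$ that vanishes at $0$, and halving $\eta$ reduces $\Im\gamma_j$ by at most a factor $2$. The induction hypothesis therefore gives $\langle\varphi\rangle>m_0/2$. Hence $\langle\varphi\rangle>m_0$ w.o.p.

\medskip\noindent
{\bf 5.\ Many broadened vertices.}
By Step 4, w.o.p.\ $\langle\phi_1\rangle_\sim\ge c$. By \eqref{eq.transforms}, $Y_1\ge c$ with conditional probability at least $c$. For $\mu=\ell^4$ this gives $\E_i\Psi_\mu(\Xi)\ge c\ell^2$. Lemma~\ref{l.drift} with $a=0$ shows that $\langle\phi_{\ell^4}\rangle\ge c\ell^2$ w.o.p.

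\medskip\noindent
{\bf 6.\ Closing the induction.}
Let $i$ be any vertex. By Step 5 for the graph without $i$, the sum $\sum_{j\in S\cap\cN}\phi_{\ell^4}(\tga_j)$ has conditional mean at least $c\ell^2$. Its terms lie in $[0,1]$, so w.o.p.\ it is at least half its mean. By Lemma~\ref{l.random}, at most $3\ell$ of the terms are entangled. Since $\phi_\mu(g)\le\mu\Im g$, it follows that
\[
\sum_{j\in S'}\Im\tga_j\ge c\ell^{-2}\,.
\]
If $|G_{ii}|\ge\frac12$, then Lemma~\ref{l.self}(a) gives $\Im\Sigma\ge\ell^{-3}$, and \eqref{eq.self} gives $|G_{ii}|\vee|\gamma_i|\le\ell^3$. If $|G_{ii}|<\frac12$, then $|\gamma_i|\le1$. A union bound over $i$ proves \eqref{eq.diag} at $\eta_t$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t.main} and \ref{t.mult}]
Put $\eta=\eta_{t_*}$, and choose an $\eta$-net of at most $N^C$ points inside the set of energies under consideration. By Proposition~\ref{p.ind} and Lemmas~\ref{l.apriori}--\ref{l.random}, the following hold w.o.p., for all $E$ in the net and all $i$: the event $\Omega$ for $\mathbb G_N$, the event $\tilde\Omega$ for $\mathbb G_N$ without $i$, and the bounds \eqref{eq.deg} and \eqref{eq.E1}.

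Let $L\psi=\lambda\psi$ with $\|\psi\|=1$ and $|\lambda-E|\le\eta$. The spectral theorem gives
\begin{equation}\label{eq.sup}
\psi(k)^2\le2\eta y_k\le2\eta B^2\qquad\forall\,k\,.
\end{equation}
Take norms in \eqref{eq.cavity} and use the Ward identity. For $k\in S$ this yields
\[
\sqrt{y_k}\le\tom_k+2B\sum_{l\in S}|\tG_{lk}|\le CB^3\tom_k\,.
\]
The eigenvalue equation at $i$ now shows that
\[
|D_i-\lambda|\,|\psi(i)|\le\sum_{k\in S}|\psi(k)|\le\sqrt{2\eta}\sum_{k\in S}\sqrt{y_k}\le CB^5\sqrt\eta\,.
\]
Together with \eqref{eq.sup} and $\eta\le2\tau^{-12}\vep$, this proves \eqref{eq.main}. The remaining bounds of Theorem~\ref{t.mult} follow from the next proof, which applies in both settings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.norm}]
Since $|\lambda-E|\le K$, \eqref{eq.deg} gives
\[
\sum_j\frac1{1+|D_j-\lambda|}\le2K\sum_j\Lambda_j\le2K\ell^2/\vep\,.
\]
With \eqref{eq.main} this yields \eqref{eq.shell}, as well as $\|\psi\|_1\le(\log N)^C\vep^{-1/2}$ and $\|\psi\|_\infty\le(\log N)^C\vep^{1/2}$ for an absolute constant $C$. Interpolation gives the upper bound in \eqref{eq.norms}. The lower bound follows from $1\le\|\psi\|_q\|\psi\|_{q'}$, with $q'$ the conjugate exponent. It remains to enlarge $C_*$.
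\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Almost all eigenvectors}

Theorem~\ref{t.main} covers almost the entire spectrum as soon as the degree function is nowhere flat.

\begin{prop}
Assume \eqref{eq.regime}, and suppose that $h'\ne0$ almost everywhere. For every $\alpha>0$, with probability tending to $1$, at least $(1-\alpha)N$ vectors of any orthonormal eigenbasis of $L$ satisfy \eqref{eq.main}--\eqref{eq.norms}.
\end{prop}

\begin{proof}
We have $N^{-1}\E\operatorname{Tr}(L-\operatorname{diag}(w_j))^2=O(d)$. By the Hoffman-Wielandt inequality, the empirical spectral distribution of $L/d$ converges in probability to the law of $h(V)$, with $V$ uniform on $[0,1]$. This law is absolutely continuous, so it gives mass more than $1-\alpha$ to some compact set of regular energies. Cover that set by finitely many of the windows in Theorem~\ref{t.main}.
\end{proof}

\subsection{Social networks}

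In the model of \cite{CHHS}, individuals have i.i.d.\ sociability indices $r_j$ of mean $1$, and $j,k$ are acquainted with probability $\vep r_jr_k$. Suppose that $r_1$ has a bounded density $\rho$ with compact support in $(0,\infty)$.

\begin{prop}
Assume \eqref{eq.regime}. Let $I$ be a compact interval on a neighborhood of which $\rho$ is bounded away from $0$. With probability tending to $1$, every unit eigenvector with eigenvalue $\lambda\in dI$ satisfies \eqref{eq.main}--\eqref{eq.norms}.
\end{prop}

\begin{proof}
Given the indices, this is the setting of Theorem~\ref{t.mult} with $w_j=d\,r_j\bar r$, where $\bar r=N^{-1}\sum_kr_k\to1$ in probability. Divide the support of $\rho$ into intervals of length $1/(10\sqrt d)$. By Chernoff's bound, with probability tending to $1$ each interval contains at most $CN/\sqrt d$ indices, and each interval near $I$ contains at least $cN/\sqrt d$. Since $N/\sqrt d=n\sqrt d$, this gives \eqref{eq.count} for all $E\in dI$.
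\end{proof}

So each such Laplacian mode is carried by individuals with nearly the same number of acquaintances, and it is spread over $1/\vep$ of them, up to logarithmic factors.

\appendix

\section{Basic facts}\label{sec:facts}

Part (a) below is Freedman's inequality \cite{Fr}, which contains Bernstein's inequality. Parts (b) and (c) follow from \cite[Theorems 1.4 and 1.1]{Tr2}.

\begin{fact}\label{f.conc}
Each of the following holds w.o.p.
\begin{itemize}
\item[(a)] A martingale started at $0$, with increments bounded by $b$ and predictable quadratic variation at most $\sigma^2$, is bounded by $C(\sigma\sqrt\ell+b\ell)$.
\item[(b)] If $X_j$ are independent centered symmetric $N\times N$ matrices with $\|X_j\|\le b$ and $\|\sum\E X_j^2\|\le\sigma^2$, then $\|\sum X_j\|\le C(\sigma\sqrt\ell+b\ell)$.
\item[(c)] If $X_j$ are independent positive semidefinite $N\times N$ matrices with $\|X_j\|\le b$, then $\|\sum X_j\|\le6\|\sum\E X_j\|+b\ell$.
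\end{itemize}
\end{fact}

The next fact is the local limit theorem for Bernoulli sums; see \cite{Pi}.

\begin{fact}\label{f.llt}
If $X$ is a sum of independent Bernoulli variables, with mean $m$ and variance $\sigma^2$, then
\[
\sup_{k\in\mathbb Z}\Bigl|\sigma P(X=k)-\frac1{\sqrt{2\pi}}e^{-(k-m)^2/2\sigma^2}\Bigr|\le\frac C\sigma\,.
\]
\end{fact}

\begin{fact}\label{f.res}
The resolvent of a real symmetric matrix satisfies the Ward identity $G^*G=\Im G/\eta$, and hence $|\partial_\eta G_{jk}|\le\sqrt{y_jy_k}/\eta$. In particular, $y_j$ and $|G_{jj}|$ change by at most a factor $2$ when $\eta$ changes by at most a factor $2$.
\end{fact}

\begin{fact}\label{f.smooth}
For every $c_1>0$ there is a $c_2>0$ with the following property. For every $r_0>0$ there is a $\xi_0$ such that, if $X,X'$ are i.i.d.\ real random variables with $|\E e^{2\pi\ii\xi X}|\le e^{-c_1\xi}$ for all integers $1\le\xi\le\xi_0$, then
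\[
\E\,\#\{k\in\mathbb Z\colon|k-x-X-X'|<r\}\ge c_2r\qquad\forall\,x\in\mathbb R\,,\ r\ge r_0\,.
\]
\end{fact}

\begin{proof}
Let $\mathcal P$ be the set of probability densities $p$ on $\mathbb R/\mathbb Z$ with $|\hat p(\xi)|\le e^{-c_1|\xi|}$ for all $\xi$. It is compact in the uniform norm. Each $p\in\mathcal P$ is real analytic, so it has finitely many zeros, and therefore $p*p>0$ everywhere. By compactness, $p*p\ge c_2$ for some $c_2>0$ and all $p\in\mathcal P$.

Consider any sequence of laws of $X$ modulo $1$ that satisfy the hypothesis with $\xi_0\to\infty$. Each weak limit point has a density $p\in\mathcal P$, and along the corresponding subsequence the law of $X+X'$ converges to $p*p$, uniformly over arcs. So for large $\xi_0$, every arc of length $s\ge r_0\wedge\frac12$ has probability at least $c_2s/2$. Now split an interval of length $2r$ into such arcs.
\end{proof}

\end{document}
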